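\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\srank}{\operatorname{rank}_{\pm}}

\title{Representing Finite Projective Planes by Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place the points of a finite projective plane in $\R^r$ so that every line of the plane is cut out by a half-space through the origin. How small can $r$ be? The answer is the sign rank of the incidence matrix. For a plane with $N$ points, it is known to lie between $\Omega(N^{1/4})$ and $O(N^{1/2})$, and Alon, Moran and Yehudayoff asked for the correct order.

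We show that the Desarguesian plane of prime order has sign rank $\Theta(N^{1/4})$. More generally, the point--hyperplane incidence matrix of $\PG(d,q)$ has sign rank $\Theta(q^{(d-1)/2})$, with absolute constants, whenever $q$ is prime or $d$ is odd. In the remaining cases, we determine the sign rank up to a factor $O(\log^2 q)$ in every fixed characteristic and, under the generalized Riemann hypothesis, up to a factor $q^{o(1)}$ for all prime powers. The proofs rest on a general inequality: a matrix made of $a\times b$ blocks, each of sign rank at most $r$, has sign rank at most $(a+b-1)r$. We apply it to blocks on which multiplication in $\F_q$ lifts to the integers or to a polynomial ring.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

How many real dimensions does it take to describe a finite projective plane by linear inequalities? We wish to assign a vector to every point and a half-space to every line, so that a vector belongs to a half-space exactly when its point lies on the corresponding line. For a matrix $A\in\{-1,+1\}^{X\times Y}$, a \emph{representation} in dimension $r$ consists of vectors $u(x),v(y)\in\R^r$ such that
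\[
    A(x,y)\,\langle u(x),v(y)\rangle>0 \qquad (x\in X,\ y\in Y).
\]
The least such $r$ is the \emph{sign rank} $\srank(A)$. Equivalently, it is the least rank of a real matrix whose entries have the signs prescribed by $A$. It can be much smaller than the rank. For example, each of $N$ points on a parabola is separated from the others by a line, so the $N\times N$ matrix with $+1$ on the diagonal and $-1$ elsewhere has sign rank at most $3$.

The question extends to all finite projective spaces. For a prime power $q$ and $d\geq2$, the space $\PG(d,q)$ has $N=(q^{d+1}-1)/(q-1)$ points and equally many hyperplanes. Both are given by non-zero vectors in $\F_q^{d+1}$ up to scaling, and the signed incidence matrix is
\[
    A_{d,q}(x,y)=
    \begin{cases}
        +1, & \text{if } x_0y_0+\dots+x_dy_d=0,\\
        -1, & \text{otherwise.}
    \end{cases}
\]

Using the spectral method of Forster~\cite{forster}, Forster, Krause, Lokam, Mubarakzjanov, Schmitt and Simon~\cite{fklmss} proved a lower bound of order $q^{(d-1)/2}$ on the sign rank of this matrix. Alon, Moran and Yehudayoff~\cite{amy} refined that bound, and observed that the interpolation argument of Alon, Frankl and R\"odl~\cite{afr} gives an upper bound of order $q^{d-1}$. For planes, these estimates read
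\begin{equation}\label{eq:known}
    \sqrt q\;\leq\;\srank(A_{2,q})\;\leq\;2q+3,
\end{equation}
that is, $\Omega(N^{1/4})$ and $O(N^{1/2})$. In their concluding remarks, Alon, Moran and Yehudayoff ask for the correct behavior of the sign rank of a projective plane. To our knowledge, neither exponent in \eqref{eq:known} has been improved for any infinite family of planes.

The same quantity governs the unbounded-error communication complexity of point--line incidence and the dimension needed to learn lines with linear classifiers. Section~\ref{sec:related} describes these connections.

\subsection{Our contributions}
\label{sec:contributions}

\paragraph{Planes of prime order.}
Our main result closes the gap in \eqref{eq:known} over prime fields, where the lower bound turns out to have the right order.

\begin{theorem}\label{thm:plane}
For every prime $p$,
\[
    \sqrt p\;\leq\;\srank(A_{2,p})\;\leq\;85\sqrt p.
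\]
\end{theorem}

The idea is easiest to see in affine coordinates, where a point $(x,\alpha)$ lies on a line $(y,\beta)$ if $xy+\alpha+\beta\equiv0\pmod p$. Cut $\F_p$ into about $\sqrt p$ intervals of length about $\sqrt p$. Group the points by the interval containing $x$ and the lines by the interval containing $y$. For one group of points and one group of lines, a change of coordinates moves both intervals to $[0,\sqrt p]$. The product $xy$ is then an integer smaller than $p$, and the congruence holds exactly when one of two equations holds over $\R$. Each block of the incidence matrix therefore has bounded sign rank.

\paragraph{Combining blocks.}
There are about $p$ blocks, so giving each block its own coordinates would only reproduce the upper bound in \eqref{eq:known}. The saving comes from the following inequality, which holds for arbitrary sign matrices.

\begin{theorem}\label{thm:blocks}
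Let $A\in\{-1,+1\}^{X\times Y}$ be a finite matrix, and let $X_1,\dots,X_a$ and $Y_1,\dots,Y_b$ be partitions of $X$ and $Y$ into non-empty sets. If the restriction of $A$ to every block $X_i\times Y_j$ has sign rank at most $r$, then
\[
    \srank(A)\leq(a+b-1)\,r.
\]
\end{theorem}

We let all blocks with the same value of $i+j$ share one set of $r$ coordinates, as in Figure~\ref{fig:blocks}. We then scale the coordinates so that, on each block, the intended set dominates the inner product.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.85cm,font=\small]
  \foreach \ri in {1,...,4}{
    \foreach \cj in {1,...,4}{
      \pgfmathtruncatemacro{\sm}{\ri+\cj}
      \ifnum\sm=5 \fill[blue!15] (\cj-1,-\ri) rectangle ++(1,1);\fi
      \draw[black!60] (\cj-1,-\ri) rectangle ++(1,1);
      \node at (\cj-0.5,0.5-\ri) {$\sm$};
    }
    \node at (-0.5,0.5-\ri) {$X_{\ri}$};
    \node at (\ri-0.5,0.4) {$Y_{\ri}$};
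  }
\end{tikzpicture}
\caption{Sixteen blocks share seven sets of coordinates. Blocks with the same label have no row or column in common, so their representations do not conflict.}
\label{fig:blocks}
\end{figure}

\paragraph{Higher dimensions.}
The same approach works in $\PG(d,q)$, with constants that do not depend on $d$. When $d$ is odd, every block reduces to an equality test and the field plays no role.

\begin{theorem}\label{thm:spaces}
For every $d\geq2$ and every prime power $q$, we have $\srank(A_{d,q})\geq q^{(d-1)/2}$. Moreover,
\[
    \srank(A_{d,q})\leq
    \begin{cases}
        12\,q^{(d-1)/2}, & \text{if $d$ is odd},\\
        85\,q^{(d-1)/2}, & \text{if $d$ is even and $q$ is prime}.
    \end{cases}
\]
\end{theorem}

The lower bound is that of~\cite{fklmss,amy}, and the upper bounds are our contribution. Theorem~\ref{thm:plane} is the case $d=2$.

\paragraph{Prime powers.}
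For even $d$ and a field that is not prime, we need a substitute for intervals. We give two: polynomials of low degree over $\F_p$, and boxes in an order of a number field. To state the results, let
\[
    \rho(d,q)=\frac{\srank(A_{d,q})}{q^{(d-1)/2}}\geq1
\]
be the ratio between the sign rank and the lower bound. The \emph{height} of an integer polynomial is the largest absolute value of its coefficients.

\begin{theorem}\label{thm:powers}
Let $d\geq2$ be even, and let $q=p^k$ with $p$ prime and $k\geq2$.
\begin{enumerate}[label=(\alph*)]
    \item We have $\rho(d,q)\leq16\,pk^2$.
    \item If some monic integer polynomial of degree $k$ and height at most $H$ is irreducible modulo $p$, then $\rho(d,q)\leq C_kH^{k^2}$, where $C_k$ depends only on $k$.
\end{enumerate}
\end{theorem}

Part (a) determines the sign rank up to a factor $O(\log^2q)$ in every fixed characteristic. Part (b) is useful in the opposite range, where $k$ is fixed and $p$ is large. Together they give the following bounds, in which GRH denotes the Riemann hypothesis for Dedekind zeta functions.

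\begin{corollary}\label{cor:all}
The following statements hold uniformly in $d\geq2$.
\begin{enumerate}[label=(\roman*)]
    \item For all prime powers $q$, we have $\rho(d,q)=O(q^{1/4})$.
    \item For every $k\geq2$ and $\delta>0$, we have $\rho(d,p^k)=O_{k,\delta}(1)$ for all primes $p$ outside a set of upper density at most $\delta$ in the primes.
    \item Assume GRH. For every $\varepsilon>0$ and all prime powers $q$, we have $\rho(d,q)=O_\varepsilon(q^\varepsilon)$.
\end{enumerate}
\end{corollary}

In particular, every Desarguesian plane has sign rank $O(N^{3/8})$ unconditionally and $N^{1/4+o(1)}$ under GRH. Proposition~\ref{prp:andre} transfers our bounds to generalized Andr\'e planes at the cost of a factor $O(\log q)$. We do not determine the sign rank of arbitrary non-Desarguesian planes, and we do not know whether $\rho(2,q)$ is bounded over all prime powers. Table~\ref{tab:results} collects the bounds.

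\paragraph{Algorithmic considerations.}
The representations are explicit. For $\PG(2,p)$, the proof gives, after rescaling, integer vectors whose entries have $O(p\log p)$ bits, and these can be computed in time polynomial in $p$.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Dimension $d$ & Order $q$ & Upper bound on $\rho(d,q)$ & Reference\\
\midrule
odd & any prime power & $12$ & Theorem~\ref{thm:spaces}\\
even & prime & $85$ & Theorem~\ref{thm:spaces}\\
even & $p^k$, with $p$ fixed & $O(\log^2q)$ & Theorem~\ref{thm:powers}(a)\\
even & $p^k$, with $k$ fixed, for most $p$ & $O_{k,\delta}(1)$ & Corollary~\ref{cor:all}(ii)\\
even & any prime power & $O(q^{1/4})$ & Corollary~\ref{cor:all}(i)\\
even & any prime power, under GRH & $q^{o(1)}$ & Corollary~\ref{cor:all}(iii)\\
\bottomrule
\end{tabular}
\caption{Upper bounds on $\rho(d,q)=\srank(A_{d,q})/q^{(d-1)/2}$. This ratio is always at least $1$.}
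\label{tab:results}
\end{table}

\subsection{Applications and related work}
\label{sec:related}

\paragraph{Unbounded-error communication.}
Suppose that Alice holds a point of $\PG(d,q)$ and Bob holds a hyperplane. Using private randomness, they must decide incidence with success probability strictly larger than $1/2$ on every input. Paturi and Simon~\cite{paturi-simon} showed that the number of bits needed for such a task is the binary logarithm of the sign rank, up to an additive constant. By Theorem~\ref{thm:spaces}, this number is
\[
    \frac{d-1}{2}\log_2q+O(1)
\]
whenever $q$ is prime or $d$ is odd. For a plane of prime order, with inputs of $m=\lceil\log_2N\rceil$ bits, the complexity is $m/4+O(1)$. This matches the lower bound in~\cite{amy}, whereas \eqref{eq:known} only gives a protocol with $m/2+O(1)$ bits. In this language, Theorem~\ref{thm:blocks} says that two simultaneous messages, sent in opposite directions, cost essentially as much as the longer one.

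\paragraph{Linear classifiers.}
The lines of a projective plane form a concept class of VC dimension $2$, and its sign rank is the least dimension of a feature space in which all of these concepts become homogeneous linear classifiers. Alon, Moran and Yehudayoff~\cite{amy} showed that $N\times N$ matrices of VC dimension $2$ have sign rank $O(N^{1/2})$. They also showed by counting that deleting suitable incidences from a projective plane gives sign rank $\Omega(N^{1/2}/\log N)$. Theorem~\ref{thm:plane} shows that these deletions are essential for $\PG(2,p)$: they almost square its sign rank. Projective planes have recently also been used to separate sign rank from a topological index~\cite{fhv,zhang}.

\paragraph{Related techniques.}
Several ingredients of our proofs are classical. Weights with a quadratic exponent appear in Strassen's degeneration of the matrix multiplication tensor~\cite{strassen}, and letting one term dominate a sum is the usual way to write a decision list as a threshold function. Testing a polynomial identity by evaluation is a standard tool in communication complexity~\cite{kushilevitz-nisan}. The construction of irreducible polynomials from Gauss periods in Section~\ref{sec:all-orders}, including its analysis under GRH, is due to Adleman and Lenstra~\cite{adleman-lenstra}.

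\paragraph{Organization.}
Section~\ref{sec:prelim} records basic facts about sign rank. Section~\ref{sec:lower} recalls the lower bound, and Section~\ref{sec:upper} proves the matching upper bounds. Fields that are not prime are treated in Section~\ref{sec:powers}. Section~\ref{sec:blocks} proves Theorem~\ref{thm:blocks} and is independent of the other sections.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Sign rank}

All matrices are finite, and all ranks are taken over $\R$. We use two immediate properties without further comment. Deleting, repeating or permuting rows or columns does not increase the sign rank. If the rows, or the columns, of a matrix are split into groups, then its rank is at most the sum of the ranks of the resulting submatrices, and the same holds for sign rank.

\begin{lemma}\label{lem:polynomial}
Let $Z\in\R^{X\times Y}$ and $g_1,\dots,g_n\colon X\to\R$. Suppose that, for every $y\in Y$, there is a real polynomial $P_y$ of total degree at most $D$ such that $Z(x,y)=P_y(g_1(x),\dots,g_n(x))$ for all $x$. Then $Z$ has rank at most $\binom{D+n}{n}\leq(D+1)^n$.
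\end{lemma}
\begin{proof}
Every column is a linear combination of the monomials of degree at most $D$ in $g_1,\dots,g_n$.
\end{proof}

\begin{lemma}\label{lem:equality}
Let $E$ be a finite set, $g\colon X\to E$ and $h\colon Y\to E$. There is a non-negative integer matrix of rank at most $3$ that vanishes exactly where $g(x)=h(y)$. Moreover, the sign matrix that equals $+1$ exactly where $g(x)=h(y)$ has sign rank at most $3$.
\end{lemma}
\begin{proof}
Identify $E$ with a set of integers and let $Z(x,y)=(g(x)-h(y))^2$. Apply Lemma~\ref{lem:polynomial} to $Z$ and to the matrix with entries $1-2Z(x,y)$.
\end{proof}

\subsection{Local incidence matrices}

For a non-empty set $S\subseteq\F_q$, let $B_S$ be the sign matrix with rows and columns indexed by $S\times\F_q$ and with
\[
    B_S\bigl((u,\alpha),(v,\beta)\bigr)=+1 \iff uv+\alpha+\beta=0 \text{ in }\F_q.
\]
Let $T(S)$ be the least number of additive translates of $S$ that cover $\F_q$. For even $d$, our upper bounds are proportional to $T(S)\srank(B_S)$. We therefore look for sets $S$ with $T(S)=O(\sqrt q)$ on which multiplication is simple.

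\section{Lower Bounds}
\label{sec:lower}

For completeness, we derive the known lower bound from the following consequence of Forster's method.

\begin{lemma}[Alon, Moran and Yehudayoff~\cite{amy}]\label{lem:spectral}
Let $M$ be an $N\times N$ zero-one matrix with exactly $\Delta\leq N/2$ ones in every row and column, and let $\sigma_2>0$ be its second largest singular value. Then the matrix obtained from $M$ by replacing each $0$ by $-1$ has sign rank at least $\Delta/\sigma_2$.
\end{lemma}

\begin{proposition}[\cite{fklmss,amy}]\label{prp:lower}
We have $\srank(A_{d,q})\geq q^{(d-1)/2}$. The signed incidence matrix of any projective plane of order $q$ has sign rank at least $\sqrt q$.
\end{proposition}
\begin{proof}
Let $M$ be the zero-one incidence matrix. Every row and column contains $\Delta=(q^d-1)/(q-1)$ ones, and $N=q\Delta+1\geq2\Delta$. Two distinct points lie on $\lambda=\Delta-q^{d-1}$ common hyperplanes. Hence $MM^{\mathsf T}=q^{d-1}I+\lambda J$, where $J$ is the all-ones matrix, and $\sigma_2=q^{(d-1)/2}$. Since $\Delta\geq q^{d-1}$, Lemma~\ref{lem:spectral} gives the bound. For $d=2$, the same counts hold in every projective plane of order $q$.
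\end{proof}

\section{Upper Bounds}
\label{sec:upper}

We now prove the upper bounds of Theorem~\ref{thm:spaces}. For every point of $\PG(d,q)$, fix a coordinate vector $x=(x_0,\dots,x_d)$ with $x_0\in\{0,1\}$. For every hyperplane, fix a coordinate vector $y=(y_0,\dots,y_d)$ with $y_d\in\{0,1\}$. Let $m=\lfloor(d-1)/2\rfloor$.

The plan is to partition the rows and columns so that, on each block, one factor of each product $x_iy_i$ is constant. For odd $d$, the products can be divided evenly between the two sides. For even $d$, one product is left over and has to be shared.

\subsection{The case of odd \texorpdfstring{$d$}{d}}

\begin{proposition}\label{prp:odd}
For every odd $d\geq3$ and every prime power $q$, we have $\srank(A_{d,q})\leq12\,q^{(d-1)/2}$.
\end{proposition}
\begin{proof}
Here $d=2m+1$. Partition the points according to $(x_0,\dots,x_m)$ and the hyperplanes according to $(y_{m+1},\dots,y_d)$. Since $x_0,y_d\in\{0,1\}$, each partition has at most $2q^m$ parts.

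Fix a block. On this block,
\[
    \alpha=\sum_{i=m+1}^{d}x_iy_i
    \qquad\text{and}\qquad
    \beta=\sum_{i=0}^{m}x_iy_i
\]
depend only on $x$ and only on $y$, respectively. Incidence means that $\alpha=-\beta$, so the block has sign rank at most $3$ by Lemma~\ref{lem:equality}. Theorem~\ref{thm:blocks} gives $\srank(A_{d,q})\leq4q^m\cdot3$.
\end{proof}

\subsection{The case of even \texorpdfstring{$d$}{d}}

We first reduce the problem to a local incidence matrix. This step works over every finite field.

\begin{lemma}\label{lem:reduction}
For every even $d\geq2$ and every non-empty $S\subseteq\F_q$,
\[
    \rho(d,q)\leq\frac{4\,T(S)}{\sqrt q}\,\srank(B_S).
\]
\end{lemma}
\begin{proof}
Here $d=2m+2$. Let $e=m+1$ be the middle index, and choose $W\subseteq\F_q$ with $|W|=T(S)$ and $W+S=\F_q$. For every point $x$ and every hyperplane $y$, fix decompositions
\[
    x_e=w+u,\qquad y_e=w'+v,\qquad\text{where } w,w'\in W\text{ and } u,v\in S.
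\]
Partition the points according to $(x_0,\dots,x_m,w)$ and the hyperplanes according to $(w',y_{m+2},\dots,y_d)$. Each partition has at most $2q^mT(S)$ parts.

Fix a block. On this block,
\[
    \alpha=uw'+\sum_{i=m+2}^{d}x_iy_i
    \qquad\text{and}\qquad
    \beta=wy_e+\sum_{i=0}^{m}x_iy_i
\]
depend only on $x$ and only on $y$, respectively. Since $x_ey_e=uv+uw'+wy_e$, we have
\[
    \sum_{i=0}^dx_iy_i=uv+\alpha+\beta.
\]
Thus $A_{d,q}(x,y)=B_S((u,\alpha),(v,\beta))$ on the block, whose sign rank is therefore at most $\srank(B_S)$. By Theorem~\ref{thm:blocks},
\[
    \srank(A_{d,q})\leq4q^m\,T(S)\srank(B_S).
\]
Dividing by $q^{(d-1)/2}=q^m\sqrt q$ proves the lemma.
\end{proof}

For a prime $p$, consider the interval
\[
    S_p=\{0,1,\dots,\lfloor\sqrt p\rfloor\}\subseteq\F_p.
\]

\begin{lemma}\label{lem:interval}
We have $T(S_p)\leq\sqrt{2p}$ and $\srank(B_{S_p})\leq15$.
\end{lemma}
\begin{proof}
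Let $n=\lfloor\sqrt p\rfloor+1$. Since $n^2>p$, the translates of $S_p$ by $0,n,\dots,(n-1)n$ cover $\F_p$. For $p\geq7$, we have $n\leq\sqrt p+1\leq\sqrt{2p}$. For $p=2,3,5$, we have $n=2,2,3$, respectively, and again $n\leq\sqrt{2p}$.

For the second bound, regard $u,v\in S_p$ as integers, so that $0\leq uv<p$. Let $a,c\in\{0,\dots,p-1\}$ represent $\alpha$ and $-\beta$, and set
\[
    z=uv+a-c.
\]
Then $uv+\alpha+\beta=0$ in $\F_p$ if and only if $p$ divides $z$. Since $-p<z<2p$, this happens exactly when $z\in\{0,p\}$. Hence the non-negative integer
\begin{equation}\label{eq:detector}
    Z=z^2(z-p)^2
\end{equation}
vanishes exactly at the $+1$ entries of $B_{S_p}$, and the matrix with entries $1-2Z$ has sign pattern $B_{S_p}$. Each of its columns is a polynomial of degree at most $4$ in the two row parameters $u$ and $a$. By Lemma~\ref{lem:polynomial}, its rank is at most $\binom62=15$.
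\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:plane} and~\ref{thm:spaces}]
Proposition~\ref{prp:lower} gives the lower bound, and Proposition~\ref{prp:odd} covers odd $d$. For even $d$ and a prime $p$, Lemmas~\ref{lem:reduction} and~\ref{lem:interval} give $\rho(d,p)\leq4\sqrt2\cdot15<85$.
\end{proof}

\section{Guarantees for Prime Powers}
\label{sec:powers}

Throughout this section, $q=p^k$ with $k\geq2$, and $d$ is even. We prove Theorem~\ref{thm:powers} by applying Lemma~\ref{lem:reduction} to two further choices of $S$. In both cases, the equation $uv+\alpha+\beta=0$ becomes a system of $k$ simpler conditions. For each condition, we construct a non-negative integer matrix of low rank that vanishes exactly where the condition holds. The sum of these matrices then vanishes exactly on the solutions of the system.

\subsection{Small characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:powers}(a)]
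Write $\F_q=\F_p[t]/(f)$ with $f$ irreducible of degree $k$, and represent the elements of $\F_q$ by polynomials of degree less than $k$. Let $S$ be the subspace of polynomials of degree less than $\lceil k/2\rceil$. Then
\[
    T(S)=p^{\lfloor k/2\rfloor}\leq\sqrt q.
\]
For $u,v\in S$, the product $uv$ has degree at most $2\lceil k/2\rceil-2\leq k-1$. No reduction modulo $f$ takes place, so $uv+\alpha+\beta$ vanishes in $\F_q$ if and only if it is the zero polynomial.

Let $E$ be the smallest field of characteristic $p$ with at least $k$ elements, so that $|E|\leq pk$, and choose distinct $\xi_1,\dots,\xi_k\in E$. A polynomial of degree less than $k$ is zero if and only if it vanishes at all these points. The equation $uv+\alpha+\beta=0$ is thus equivalent to the system
\begin{equation}\label{eq:evaluation}
    \alpha(\xi_l)=-u(\xi_l)v(\xi_l)-\beta(\xi_l)\qquad(l=1,\dots,k).
\end{equation}

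Fix $l$, and split the rows $(u,\alpha)$ into at most $|E|$ groups according to $u(\xi_l)$. Within a group, the left-hand side of \eqref{eq:evaluation} depends only on the row and the right-hand side only on the column. Stacking the matrices given by Lemma~\ref{lem:equality}, we obtain a non-negative integer matrix $Z_l$ of rank at most $3|E|$ that vanishes exactly where the $l$-th equation holds.

The matrix with entries $1-2\sum_lZ_l$ has sign pattern $B_S$, so
\[
    \srank(B_S)\leq3k|E|+1\leq4pk^2.
\]
Lemma~\ref{lem:reduction} now gives
\begin{equation}\label{eq:small-char}
    \rho(d,q)\leq16\,pk^2\cdot\frac{p^{\lfloor k/2\rfloor}}{\sqrt q}\leq16\,pk^2,
\end{equation}
as claimed.
\end{proof}

\subsection{Large characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:powers}(b)]
Let $f\in\Z[t]$ be monic of degree $k$ and height at most $H$, and suppose that $f$ is irreducible modulo $p$. Then $\F_q=\Z[t]/(p,f)$. Let $S$ be the image in $\F_q$ of the box
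\[
    \Bigl\{\sum_{i=0}^{k-1}u_it^i \;:\; u_i\in\Z,\ 0\leq u_i\leq\lfloor\sqrt p\rfloor\Bigr\}.
\]
Applying the first part of Lemma~\ref{lem:interval} in each coordinate gives $T(S)\leq(2p)^{k/2}=2^{k/2}\sqrt q$.

For $u,v$ in the box, write their product in the ring $\Z[t]/(f)$ as
\[
    uv=\sum_{l=0}^{k-1}b_l(u,v)\,t^l,
\]
where each $b_l$ is an integer bilinear form. Multiplication by $t$ in this ring increases the largest absolute value of a coordinate by a factor of at most $1+H$. Hence the coordinates of $1,t,\dots,t^{2k-2}$ are at most $(1+H)^{k-1}$ in absolute value. Since $0\leq u_iv_j<p$ for all $i,j$, it follows that
\[
    |b_l(u,v)|\leq\Lambda p,\qquad\text{where }\Lambda=k^2(1+H)^{k-1}.
\]
We may take $H$ to be an integer, so that $\Lambda$ is an integer as well.

Let $\alpha_l,\beta_l\in\{0,\dots,p-1\}$ be the coordinates of $\alpha$ and $\beta$, and set $z_l=b_l(u,v)+\alpha_l+\beta_l$. Then $uv+\alpha+\beta=0$ in $\F_q$ if and only if $p$ divides every $z_l$. Since $|z_l|<(\Lambda+2)p$, the non-negative integer
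\[
    Z_l=\prod_{j=-\Lambda-1}^{\Lambda+1}(z_l-jp)^2
\]
vanishes exactly when $p$ divides $z_l$. For a fixed column $(v,\beta)$, it is a polynomial of degree at most $4\Lambda+6$ in the $k+1$ row parameters $u_0,\dots,u_{k-1},\alpha_l$.

The matrix with entries $1-2\sum_lZ_l$ has sign pattern $B_S$. By Lemma~\ref{lem:polynomial},
\[
    \srank(B_S)\leq k(4\Lambda+7)^{k+1}+1=O_k\bigl(H^{k^2-1}\bigr).
\]
Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\subsection{All orders}
\label{sec:all-orders}

To apply Theorem~\ref{thm:powers}(b), we need irreducible polynomials of small height. We follow Adleman and Lenstra~\cite{adleman-lenstra}, and include their argument in order to keep track of the height. For a prime $\ell\equiv1\pmod k$, call a prime $p\neq\ell$ \emph{$\ell$-good} if, for every prime divisor $r$ of $k$, it is not an $r$-th power modulo $\ell$. Equivalently, $p$ generates the cyclic group $\F_\ell^*/(\F_\ell^*)^k$ of order $k$.

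\begin{lemma}\label{lem:periods}
For every prime $\ell\equiv1\pmod k$, there is a monic $f_\ell\in\Z[t]$ of degree $k$ and height at most $(2\ell)^k$ that is irreducible modulo every $\ell$-good prime $p>(2\ell)^{k^2}$.
\end{lemma}
\begin{proof}
Write $\zeta_n$ for a primitive $n$-th root of unity. Let $K_\ell$ be the subfield of $\Q(\zeta_\ell)$ of degree $k$ over $\Q$, and let $\eta$ be the trace of $\zeta_\ell$ to $K_\ell$. The $k$ Galois images of $\eta$ are sums over disjoint non-empty sets of primitive $\ell$-th roots of unity. These roots are linearly independent over $\Q$, so the images are distinct, and each has absolute value at most $\ell$. The minimal polynomial $f_\ell$ of $\eta$ therefore has degree $k$ and height at most $(2\ell)^k$. Its discriminant is a non-zero integer of absolute value at most $(2\ell)^{k(k-1)}$.

The Galois group of $K_\ell$ is $\F_\ell^*/(\F_\ell^*)^k$, and the Frobenius element of $p$ is the class of $p$. Hence an $\ell$-good prime $p$ is inert in $K_\ell$. If $p>(2\ell)^{k^2}$, then $p$ does not divide the discriminant of $f_\ell$, and Dedekind's factorization theorem shows that $f_\ell$ is irreducible modulo $p$.
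\end{proof}

Under GRH, a small $\ell$ is supplied by the following weak form of the effective Chebotarev theorem.

\begin{lemma}[Lagarias and Odlyzko~\cite{lagarias-odlyzko}]\label{lem:chebotarev}
Assume GRH. There is an absolute constant $c$ with the following property. For every finite Galois extension $L\neq\Q$ of $\Q$, with discriminant $D_L$, and every $g\in\operatorname{Gal}(L/\Q)$, some prime $\ell\leq c\,(\log|D_L|)^3$ is unramified in $L$ and has $g$ in its Frobenius class.
\end{lemma}

\begin{lemma}\label{lem:good}
Assume GRH. Every prime $p>2k$ is $\ell$-good for some prime $\ell\equiv1\pmod k$ with $\ell=O_k(\log^3p)$.
\end{lemma}
\begin{proof}
Let $n$ be the product of the distinct primes dividing $k$, and let $L=\Q(\zeta_{2k},p^{1/n})$. This is a Galois extension of $\Q$ of degree at most $2k^2$, ramified only at primes dividing $2kp$. Hence $\log|D_L|=O_k(\log p)$.

The prime $p$ is unramified in $\Q(\zeta_{2k})$, so $t^n-p$ is an Eisenstein polynomial at every prime above $p$. Consequently, $p$ ramifies in $L$, and there is an automorphism $g$ of $L$ that fixes $\zeta_{2k}$ and multiplies $p^{1/n}$ by $\zeta_n$. For every prime $r\mid k$, this automorphism fixes no root of $t^r-p$.

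Let $\ell=O_k(\log^3p)$ be the prime given by Lemma~\ref{lem:chebotarev}. Every prime dividing $kp$ ramifies in $L$, so $\ell\nmid kp$. Since $g$ fixes $\zeta_k$, we have $\ell\equiv1\pmod k$. For every prime $r\mid k$, the polynomial $t^r-p$ is separable modulo $\ell$, and the Frobenius map fixes none of its roots. It therefore has no root in $\F_\ell$, which shows that $p$ is $\ell$-good.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By Theorem~\ref{thm:spaces}, it is enough to consider even $d$ and $q=p^k$ with $k\geq2$.

\smallskip
(i) For $k\geq5$, the bound \eqref{eq:small-char} is at most $16\,q^{1/5}(\log_2q)^2=O(q^{1/4})$. For $k=4$, it is $256\,q^{1/4}$. For $k=3$, the first inequality in \eqref{eq:small-char} gives $144\,q^{1/6}$.

For $k=2$, choose a basis $1,\theta$ of $\F_q$ over $\F_p$, and let $S$ be the interval $S_p$, viewed as a subset of $\F_q$. Covering each of the $p$ cosets of $\F_p$ separately gives $T(S)\leq p\sqrt{2p}=\sqrt2\,q^{3/4}$. Write $\alpha=\alpha_0+\alpha_1\theta$ and $\beta=\beta_0+\beta_1\theta$. The equation $uv+\alpha+\beta=0$ becomes
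\[
    uv+\alpha_0+\beta_0=0\qquad\text{and}\qquad\alpha_1=-\beta_1
\]
over $\F_p$. Let $Z$ be the matrix \eqref{eq:detector} for the first equation, and let $Z'$ be the matrix of Lemma~\ref{lem:equality} for the second. The matrix with entries $(1-2Z)-2Z'$ has sign pattern $B_S$ and rank at most $15+3$. Lemma~\ref{lem:reduction} gives $\rho(d,q)\leq72\sqrt2\,q^{1/4}$.

\smallskip
(ii) Choose $j$ with $(1-\varphi(k)/k)^j\leq\delta$, where $\varphi$ is Euler's function, and fix distinct primes $\ell_1,\dots,\ell_j\equiv1\pmod k$. The $\ell_i$-good primes are those in a proportion $\varphi(k)/k$ of the invertible residue classes modulo $\ell_i$. By the Chinese remainder theorem and the prime number theorem for arithmetic progressions, the primes that are not $\ell_i$-good for any $i$ have relative density $(1-\varphi(k)/k)^j\leq\delta$. For all but finitely many of the other primes, Lemma~\ref{lem:periods} lets us apply Theorem~\ref{thm:powers}(b) with $H=\max_i(2\ell_i)^k$, which depends only on $k$ and $\delta$.

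\smallskip
(iii) If $k\geq2/\varepsilon$, then Theorem~\ref{thm:powers}(a) gives
\[
    \rho(d,q)\leq16\,q^{\varepsilon/2}(\log_2q)^2=O_\varepsilon(q^\varepsilon).
\]
Now fix one of the finitely many $k<2/\varepsilon$. For all sufficiently large $p$, the prime $\ell=O_k(\log^3p)$ of Lemma~\ref{lem:good} satisfies $(2\ell)^{k^2}<p$. Lemma~\ref{lem:periods} and Theorem~\ref{thm:powers}(b) then give
\[
    \rho(d,q)=O_k\bigl((\log p)^{3k^3}\bigr)=O_\varepsilon(q^\varepsilon).
\]
The finitely many remaining values of $q$ are covered by Theorem~\ref{thm:powers}(a).
\end{proof}

\subsection{Generalized Andr\'e planes}

A \emph{generalized Andr\'e plane} of order $q$ is the projective closure of an affine plane on $\F_q^2$ whose lines are the vertical lines and the sets
\[
    \{(x,\alpha)\;:\;\sigma_y(x)\,y+\alpha+\beta=0\}\qquad(y,\beta\in\F_q),
\]
where each $\sigma_y$ is an automorphism of $\F_q$. The Hall planes and the regular nearfield planes are examples.

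\begin{proposition}\label{prp:andre}
The signed incidence matrix $A$ of a generalized Andr\'e plane of order $q=p^k$ satisfies
\[
    \sqrt q\leq\srank(A)\leq k\srank(A_{2,q})+7.
\]
\end{proposition}
\begin{proof}
The lower bound is Proposition~\ref{prp:lower}. For the upper bound, let $P$ be the common point of the vertical lines, and split the columns according to whether the line contains $P$.

Every point other than $P$ lies on exactly one line through $P$. By Lemma~\ref{lem:equality}, and allowing one more dimension for the row of $P$, these columns have sign rank at most $4$.

Every other line contains exactly one point at infinity. The submatrix formed by these lines and the points at infinity thus has sign rank at most $3$. It remains to consider these lines and the affine points. Split the lines into at most $k$ groups according to $\sigma_y$. For the group with $\sigma_y=\sigma$, relabeling each point $(x,\alpha)$ as $(\sigma(x),\alpha)$ gives a submatrix of $A_{2,q}$. Adding the bounds proves the proposition.
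\end{proof}

\section{Combining Blocks}
\label{sec:blocks}

It remains to prove Theorem~\ref{thm:blocks}. The argument rests on the identity
\begin{equation}\label{eq:square}
    2si+(2sj-s^2)=(i+j)^2-(s-i-j)^2.
\end{equation}
For fixed $s$, the left-hand side is a function of $i$ plus a function of $j$, so a weight with this exponent can be split between a row and a column. For fixed $i$ and $j$, the right-hand side has a unique maximum, at $s=i+j$.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
For every block $X_i\times Y_j$, choose vectors $u_{i,j}(x),v_{i,j}(y)\in\R^r$ that represent it. Since the block is finite, we can scale them so that
\begin{equation}\label{eq:margin}
    A(x,y)\,\langle u_{i,j}(x),v_{i,j}(y)\rangle\geq1\qquad(x\in X_i,\ y\in Y_j).
\end{equation}
For $x\in X_i$, set $u_{i,j}(x)=0$ whenever $j\notin\{1,\dots,b\}$. For $y\in Y_j$, set $v_{i,j}(y)=0$ whenever $i\notin\{1,\dots,a\}$. Let $R\geq1$ bound the Euclidean norms of all these vectors, and fix $K>(a+b)R^2$.

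We define vectors $U(x),V(y)\in\R^{(a+b-1)r}$, each with one component in $\R^r$ for every $s\in\{2,\dots,a+b\}$. For $x\in X_i$ and $y\in Y_j$, let
\[
    U_s(x)=K^{2si}\,u_{i,s-i}(x),
    \qquad
    V_s(y)=K^{2sj-s^2}\,v_{s-j,j}(y).
\]
The vector $U(x)$ depends only on $x$, and $V(y)$ depends only on $y$. By \eqref{eq:square},
\[
    \langle U(x),V(y)\rangle
    =K^{(i+j)^2}\sum_{s=2}^{a+b}K^{-(s-i-j)^2}\,\bigl\langle u_{i,s-i}(x),\,v_{s-j,j}(y)\bigr\rangle.
\]
The summand with $s=i+j$ equals $\langle u_{i,j}(x),v_{i,j}(y)\rangle$. Each of the other $a+b-2$ summands has absolute value at most $R^2/K$. Together with \eqref{eq:margin}, this gives
\[
    A(x,y)\,\langle U(x),V(y)\rangle
    \geq K^{(i+j)^2}\left(1-\frac{(a+b-2)R^2}{K}\right)>0.
\]
Hence $U$ and $V$ represent $A$ in dimension $(a+b-1)r$.
\end{proof}

\section*{AI Disclosure Statement}

The proofs and the text of this paper were produced by an AI model. No proof relies on a computer calculation.

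\end{document}
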